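\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vp}{\varphi}
\newcommand{\Lan}{\mathcal{L}}
\DeclareMathOperator{\lcp}{lcp}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thm}[pro]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\begin{document}

\begin{center}
\textbf{Bispecial factors in arbitrary D0L and morphic languages}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Klouda proved that the bispecial factors of a circular non-pushy D0L language
are iterated images of finitely many initial ones. We show that neither
hypothesis can be dropped from that statement, and we prove the statement which
holds without them: the bispecial factors of any D0L language form a computable
finite union of families with three parameters, each indexed by a semilinear
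set. Three parameters are necessary. We also prove that every bispecial factor
of an arbitrary morphic word is a product of boundedly many terms of one HD0L
sequence.
\end{abstract}

\noindent{\small\emph{keywords:} bispecial factors, D0L systems, pushy systems,
morphic words}

\section{Introduction}

The factor complexity and the repetitions of an infinite word are usually
computed from its bispecial factors \cite{C97}. It is therefore useful to have a
finite description of all of them when the word is generated by a morphism. This
paper gives such a description with no assumption on the morphism.

Building on work of Cassaigne \cite{C94} and of Frid and Avgustinovich
\cite{FA}, Klouda \cite{K} showed that in a circular non-pushy D0L system all
bispecial factors arise from finitely many of them by iterating one map. He
suggested that the assumptions might be weakened or omitted. Since then
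circularity and unbounded repetitions have become well understood
\cite{KS1,KS2,GKS}, and every morphism is known to be recognizable at the
aperiodic points of its shift \cite{BPR}. To our knowledge, however, Klouda's
theorem is still the most general description of bispecial factors. It is the
tool used in recent work such as \cite{DM,DMP}, where particular morphic images
need additional arguments. For general morphic words, the nearest results we
know concern factor complexity \cite{Dev} and the common factors of automatic
sequences in independent bases \cite{BKK}.

We prove two theorems. Theorem~\ref{thm:A} describes the bispecial factors of
every D0L system exactly and effectively. The system may be erasing,
non-injective, pushy or non-circular. Theorem~\ref{thm:B} covers all morphic
words. It gives the form of every bispecial factor, but does not say which words
of that form are bispecial, and it is not effective.

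Section~\ref{sec:pre} collects the tools. Section~\ref{sec:main} introduces the
two theorems through examples, and Sections~\ref{sec:A} and~\ref{sec:B} prove
them. Section~\ref{sec:lim} shows that Theorem~\ref{thm:A} can be neither reduced
to two parameters nor extended to morphic words.

\section{Preliminaries}\label{sec:pre}

An \emph{HD0L sequence} is a sequence of words $\psi\vp^n(w)$, where $\vp$ and
$\psi$ are arbitrary morphisms. Equivalently, it belongs to a finite set of
sequences whose terms of index $n+1$ are fixed products of their terms of index
$n$. Its \emph{language} is the set of factors of its terms. The language of a
morphic word is of this kind. When $\psi$ is the identity we obtain the language
$\Lan(G)$ of the \emph{D0L system} $G=(\mathcal A,\vp,w)$. A letter $a$ is
\emph{bounded} if the lengths $|\vp^n(a)|$ are bounded, and \emph{growing}
otherwise. The system is \emph{pushy} if $\Lan(G)$ contains arbitrarily long
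words of bounded letters. Circularity is defined in \cite{K} and is not used in
our proofs.

A word $z$ is \emph{bispecial} if the language contains $az$, $bz$, $zc$, $zd$
for some letters $a\ne b$ and $c\ne d$. A \emph{return word} to $y$ is a factor
with exactly two occurrences of $y$, as a prefix and as a suffix. We write
$\lcp$ for the longest common prefix. Quantities are \emph{comparable}, written
$\asymp$, if their ratio lies between two positive constants.

We use the following known facts.
\begin{itemize}
\item[(F1)] On each residue class modulo a suitable number, the length of an
HD0L sequence is eventually a polynomial, or is asymptotic to
$\gamma n^d\lambda^n$ with $\gamma>0$, $\lambda>1$ \cite{SS}. So on each class it
is bounded or eventually strictly increasing.
\item[(F2)] A morphism is \emph{elementary} if it does not factor through a
smaller alphabet. Such a morphism is injective on finite and on one-sided
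infinite words, and a bi-infinite word with two different factorizations into
images of letters is periodic \cite{ER,KMP,BPR}.
\item[(F3)] In a D0L language, the primitive words of unbounded exponent form a
finite computable set \cite{KS1}.
\item[(F4)] Every system of word equations in finitely many unknowns is
equivalent to a finite subsystem \cite{AL}.
\item[(F5)] Let an aperiodic infinite word be linearly recurrent, that is, for
some $C$ each factor of length $Cn$ contains all factors of length $n$. Then a
factor $y$ has boundedly many return words, and consecutive occurrences of $y$
are at distance $\asymp|y|$ \cite{DHS}.
\end{itemize}

HD0L sequences are closed under termwise products, mirror images, shifts of the
index, restriction to arithmetic progressions, interleaving, and changes of
finitely many terms. The next property is also standard.

\begin{lem}\label{lem:rat}
Let $(U_n)$ be an HD0L sequence. The set of $n$ for which $U_n$ lies in a given
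regular language is eventually periodic and computable. The image of $(U_n)$
under a total rational function is an HD0L sequence.
\end{lem}
\begin{proof}
The actions of the words $\psi\vp^n(a)$ on the states of a finite automaton
determine those of the words $\psi\vp^{n+1}(a)$. Hence they are eventually
periodic, say with period $q$. This proves the first claim. For a sequential
transducer it follows that, on each residue class, the outputs on the words
$\psi\vp^{n+q}(a)$ from the various states are fixed products of the outputs on
the words $\psi\vp^n(b)$. Every rational function is a composition of a left and
a right sequential one \cite{EM}.
\end{proof}

A set $H$ of letters is \emph{stable} if $a\in H$ exactly when $\vp(a)$ contains
a letter of $H$. The letters of $H$ cut a word into factors called \emph{gaps}.
For $a\in H$ write $\vp(a)=p_aF(a)\cdots=\cdots L(a)s_a$, where $F(a)$ and $L(a)$
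are the first and last letters from $H$. After replacing $\vp$ by a power, the
maps $F$ and $L$ are idempotent. A gap $g$ between $a$ and $b$ has the
\emph{successor} $s_a\vp(g)p_b$ between $L(a)$ and $F(b)$. Each gap of
$\vp^{n+1}(w)$ is a successor or lies inside the image of one letter. This proves
the following lemma, which is classical when $H$ is the set of growing letters
\cite{CN,KS1,Dev}.

\begin{lem}\label{lem:gap}
Let $H$ be stable and let $F,L$ be idempotent. With finitely many exceptions, the
gaps of the words $\vp^n(w)$, with the letters bounding them, are the terms of
finitely many computable sequences $a\,g^{(k)}b$, where
\[ L(a)=a,\qquad F(b)=b,\qquad g^{(k+1)}=s_a\,\vp(g^{(k)})\,p_b . \]
For a gap at an end of the word, $a$ and $s_a$, or $b$ and $p_b$, are absent.
\end{lem}

\section{Explaining the main results}\label{sec:main}

The words which Klouda's map adds on the two sides of a factor repeat
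periodically. His theorem therefore places the bispecial factors in finitely
many orbits $\{f^n(c):n\in\N\}$ of maps
\begin{equation}\label{eq:f}
 f(\xi)=p\,\vp^q(\xi)\,s,\qquad q\ge1 .
\end{equation}
Both of his hypotheses are needed for this conclusion.

\begin{exa}\label{ex:1}
The morphism $0\mapsto001$, $1\mapsto11$, discussed in \cite[Section~6]{K}, is
non-pushy and not circular. Every word $1^i$ is bispecial in its fixed point
starting with $0$. A map \eqref{eq:f} at least doubles the length, so finitely
many orbits contain only $O(\log N)$ words of length at most $N$.
\end{exa}

\begin{exa}\label{ex:2}
Take the axiom $a$ and the morphism
\[ a\mapsto abc,\qquad b\mapsto0bd0,\qquad d\mapsto0db0,\qquad c\mapsto c,\qquad
0\mapsto0 . \]
The system is pushy. It is circular, since each of $c$, $00$, $b0$, $d0$
determines a boundary between images of letters. We have
$\vp^n(b)=0^nB_n0^n$ and $\vp^n(d)=0^nD_n0^n$, where $B_{n+1}=B_n0^{2n}D_n$ and
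$D_{n+1}=D_n0^{2n}B_n$. The language contains $c\,0^iB_i0^ic$ for all $i\ge1$.
Let $n<i,j<2n$ with $j-n$ even. Then $B_i$ begins with $B_n0^{2n}$ and $B_j$ ends
with $0^{2n}B_n$. So for
\[ z=0^iB_n0^j \]
both $cz0$ and $0zc$ are factors, and $z$ is bispecial. Here three parameters
vary, subject to linear inequalities and a congruence.
\end{exa}

The first theorem says that nothing more complicated can happen.

\begin{dfn}
A \emph{family} is a set
\[ \{\,x\,u^i f^n(c)\,v^j\,y:(i,n,j)\in\Sigma\,\}, \]
where $x,u,c,v,y$ are words, $f$ is a map \eqref{eq:f}, and
$\Sigma\subseteq\N^3$ is semilinear, that is, definable in Presburger
arithmetic.
\end{dfn}

\begin{thm}\label{thm:A}
Let $G$ be any D0L system. The set of bispecial factors of $\Lan(G)$ is a finite
union of families, which can be computed from $G$. The same holds for the set
$\{z:azc,\,bzd\in\Lan(G)\}$, for any letters $a\neq b$ and $c\ne d$.

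If $G$ is non-pushy, only families $\{xf^n(c)y:n\in\N\}$ and
$\{xu^iy:i\in\N\}$ are needed. If the critical exponent is finite, only the
former are needed.
\end{thm}

For morphic words the outer factors need not be periodic
(Example~\ref{ex:3}), but boundedly many parameters still suffice.

\begin{thm}\label{thm:B}
For the language of any HD0L sequence, in particular for any morphic word, there
are an HD0L sequence $(T_n)$ and a number $K$ such that every bispecial factor
equals $T_{n_1}T_{n_2}\cdots T_{n_K}$ for some $n_1,\dots,n_K$.
\end{thm}

\section{Forks and initial configurations}\label{sec:A}

We prove Theorem~\ref{thm:A}. As in \cite{K}, we desubstitute a bispecial factor
as long as possible, and then follow its two ends forwards. All constants in
this section are computable.

\subsection{Reduction}

By Lemma~\ref{lem:rat}, membership in $\Lan(G)$ is decidable, and the
intersection of a family with a regular language is a family. A single word is a
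family too. So we may disregard the words shorter than any computable bound.

If $\vp$ is not elementary, factor it as $\alpha\beta$ through the smallest
possible alphabet. Then $\alpha$ is elementary and
$\vp\alpha=\alpha(\beta\alpha)$. Repeating this with $\beta\alpha$, we find an
elementary morphism $\sigma$, a composition $\psi$ of elementary morphisms, a
word $w'$ and a number $n_0$ with
\[ \vp\psi=\psi\sigma,\qquad \vp^{n_0+n}(w)=\psi\sigma^n(w') . \]
Add a letter $\#$ with $\vp(\#)=\sigma(\#)=\#\#$ and $\psi(\#)=\#$, and put
$W_n=\cdots\#\#\,\sigma^n(w')\,\#\#\cdots$.

Fix pairs of letters $(a_i,b_i)$, $1\le i\le r$, such that the $a_i$ are not all
equal and the $b_i$ are not all equal. Let $Z$ be the set of $\#$-free words $z$
such that each $a_izb_i$ occurs in some $\psi(W_n)$. Apart from short words, the
sets in Theorem~\ref{thm:A} are finite unions of such sets, with $r=4$ and $r=2$.
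It remains to describe $Z$.

By (F3), the lengths of the primitive words of unbounded exponent in the words
$W_n$ have a common multiple $P$. A \emph{run} is a maximal factor with period
$P$. The image of a long run lies in a run, its \emph{successor}. A \emph{break}
is a letter which differs from the letter $P$ places to its right. A finite run
starts just after a break and ends $P-1$ letters after the next break.

Decorate each letter of $W_n$ with its $P$ neighbours on each side. Then $\sigma$
induces a morphism on decorated letters, and a decorated letter determines the
breaks in its images. Let $H_n$ be the set of decorated letters whose
$\sigma^n$-image contains a break. As $H_n$ determines $H_{n+1}$, we have
$H_q=H_{2q}$ for some $q\geq 1$, and then $H=H_q$ is stable for $\sigma^q$. Since
$\sigma$ is injective, some power of it fixes each bounded letter. Replacing
$\sigma$ and $\vp$ by a common power, we may assume that
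\begin{itemize}
\item $\sigma(a)=a$ for bounded $a$, and $|\sigma(a)|\ge2$ for growing $a$;
\item $H$ is stable, and $F,L$ are idempotent both for $H$ and for the set of
growing letters.
\end{itemize}
Now every $W_n$, except for finitely many \emph{axioms}, is the $\sigma$-image of
an earlier one.

A \emph{cut} is a boundary between images of letters. A word is
\emph{$D$-periodic} if it equals $xu^ky$ with $|x|,|u|,|y|\le D$.

\begin{lem}\label{lem:delay}
There is $D$ such that the following holds for $\theta=\sigma$ and $\theta=\psi$.
\begin{itemize}
\item[(a)] If two right-infinite words begin with different letters, the $\lcp$
of their $\theta$-images is shorter than $D$. The mirror statement holds too.
\item[(b)] If $r$ occurrences of a word in $\theta$-images have no common cut,
the word is $D$-periodic.
\end{itemize}
\end{lem}
\begin{proof}
The properties in (F2) survive composition and the addition of $\#$. Consider
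the finite graph whose vertices are tuples of positions, in images of letters,
which carry the same letter. An edge moves every position one step to the right,
from the end of an image to the start of any image. In (a), a long path would
contain a cycle and give two different infinite words with the same image.

In (b), the path avoids the vertices made of first positions only. After removing
boundedly many vertices from its ends, it starts and ends on cycles avoiding
these vertices. So it extends to a bi-infinite path whose label has two different
factorizations. This label is periodic, with period at most the length of a
cycle.
\end{proof}

A \emph{configuration} $\Gamma$ consists of $r$ of the words $W_n$, aligned at
chosen positions. Its \emph{centre} is the maximal word around this position on
which all of them agree. Morphisms act on configurations componentwise. Given
$z\in Z$, align occurrences of the words $a_izb_i$ and desubstitute at a common
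cut in the centre, first by $\psi$ and then by $\sigma$, as long as possible. By
Lemma~\ref{lem:delay}(b),
\begin{itemize}
\item[$(*)$] either $z$ is $D$-periodic, or $z$ is the centre of
$\psi\sigma^t(\Gamma)$, where the centre of $\Gamma$ is $\#$-free and is
$D$-periodic or a factor of an axiom.
\end{itemize}

\subsection{Long initial centres}

\begin{lem}\label{lem:long}
There are $D_1,D_2$ such that, if the centre of $\Gamma$ is $\#$-free,
$D$-periodic and longer than $D_1$, then the centre of each
$\psi\sigma^t(\Gamma)$ is $D_2$-periodic.
\end{lem}
\begin{proof}
Fix $\ell>D+\max_a|\sigma^2(a)|$. A long finite run in $\sigma(W)$ starts after a
break in $\sigma(a)$, where $W=\xi a\cdots$ and $a\in H$ is followed by a long
gap. By Lemma~\ref{lem:gap}, this gap has many predecessors bounded on the left
by the same decorated letter $a$, and $\sigma(a)=yas_a$. Passing to the successor
replaces $\xi$ by $\sigma(\xi)y$. Under iteration of this map the last $\ell$
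letters become constant after boundedly many steps. This is clear if $y$ is
nonempty. Otherwise it holds because bounded letters are fixed and $L$ is
idempotent on growing letters.

Thus a long enough run and its successor are preceded by the same $\ell$ letters.
They also start with the same $P$ letters, which are determined by $a$. Moreover,
the start of the successor and the image of the start of the run both lie in
$\sigma^2(a)$.

The periodic part of the centre of $\Gamma$ lies in a long run in each of the $r$
words. Let $h_t$ be the number of letters of the centre of $\sigma^t(\Gamma)$
lying to the left of the $t$-th successors of these runs. Then $h_0\le D$.

Suppose that $h_{t+1}\ge\ell$. Then the runs at time $t+1$ start at the same
place. By the above, the runs at time $t$ are all preceded by the same $\ell$
letters and start with the same $P$ letters. These letters determine the distance
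between the image of the start and the start of the successor. So the images of
the starts are aligned. As the runs have a long common part and $\sigma$ is
non-erasing, the starts themselves are aligned, and $h_t\ge\ell$.

Hence $h_t<\ell$ for all $t$. The right end is symmetric, and
Lemma~\ref{lem:delay}(a) takes care of $\psi$.
\end{proof}

\begin{lem}\label{lem:per}
For given words $x,u,y$, the set $Z\cap xu^*y$ is a computable finite union of
families $\{x'u'^iy':i\in\N\}$ and $\{x'f^n(c)y':n\in\N\}$.
\end{lem}
\begin{proof}
We may assume that $u$ is nonempty and $xuy$ is $\#$-free. Repeat the
construction of $H$ for the period $|u|$ in the words $\psi(W_n)$, decorating
with $2|xuy|+1$ neighbours. By Lemma~\ref{lem:gap} and $\vp\psi=\psi\sigma$, the
long finite runs of period $|u|$, with $|xuy|+1$ letters added on each side, are
the terms of finitely many sequences $x'f^n(c)y'$.

Let $N_i$ be the set of $k$ for which $a_ixu^kyb_i$ is a factor. If $a_ixu$ or
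$uyb_i$ has period $|u|$, then $N_i$ is an initial segment of $\N$, and the list
of runs shows whether it is infinite. Otherwise, for large $k$, the word
$a_ixu^kyb_i$ contains a whole run whose ends are at fixed distances from its
own. We select the relevant terms by Lemma~\ref{lem:rat}. Up to a finite set, the
words $xu^ky$ with $k\in N_i$ then form finitely many sequences $x'f^n(c)y'$. We
may take the same $q$ in \eqref{eq:f} for all these sequences and all $i$.

Comparing lengths, the exponents along such a sequence satisfy
$k_{n+1}=\lambda k_n+\mathrm{const}$, where $\lambda=|\vp^q(u)|/|u|$. An unbounded
sequence is therefore an arithmetic progression, if $\lambda=1$, or has the form
$\gamma\lambda^n+\delta$ with $\lambda>1$. In the second case a difference
$|\gamma\lambda^n-\gamma'\lambda^{n'}|$ is zero or at least
$\varepsilon\lambda^{\min(n,n')}$, for a computable $\varepsilon>0$. So two such
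sequences have a common tail or a computable finite intersection. In both cases
$\bigcap_iN_i$ has the required form.
\end{proof}

\subsection{Short initial centres}

In a pushy system a bounded neighbourhood of the centre does not determine its
images. The next lemma controls the additional information that is needed.

\begin{lem}\label{lem:few}
Fix $j$. Call a sequence \emph{linear} if, for large $t$, it has the form
$w_0u_1^tw_1\cdots u_k^tw_k$, where the $u_i$ consist of bounded letters.
\begin{itemize}
\item[(a)] For a finite word $X$, the prefixes of $\sigma^t(X)$ up to the $j$-th
growing letter (the whole words, if there are fewer) form a linear sequence. So
do the corresponding suffixes.
\item[(b)] The words $W_n$ have the same factors with at most $j$ growing letters
as the terms of finitely many linear sequences.
\end{itemize}
\end{lem}
\begin{proof}
(a) Use induction on $j$. If $X$ has a growing letter, write $\sigma(X)=pcX'$ and
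$\sigma(c)=ecv$, where $c$ is growing and $p,e$ consist of bounded letters. Then
\[ \sigma^{t+1}(X)=p\,e^tc\,v\,\sigma(v)\cdots\sigma^{t-1}(v)\,\sigma^t(X'). \]
If $v$ has a growing letter, the prefix is $pe^tc$ followed by a fixed word.
Otherwise the displayed word is $pe^tcv^t\sigma^t(X')$, and we apply the case
$j-1$ to $X'$.

(b) Such a factor of length at least two straddles the middle of
$\sigma^t(X)\sigma^t(X')$, where $XX'$ is the image of a letter occurring in some
$W_n$, or an axiom with $j$ letters $\#$ kept on each side. Apply (a), with
$j+1$, to $X$ and $X'$.
\end{proof}

A \emph{fork} is an $r$-tuple $X$ of right-infinite words, each with infinitely
many growing letters, whose first letters are not all equal. Put $X^{(0)}=X$,
$z_{t}=\lcp\sigma(X^{(t-1)})$ and $X^{(t)}=z_t^{-1}\sigma(X^{(t-1)})$. Then
$|z_t|<D$ and
\[ \lcp\sigma^t(X)=\sigma^{t-1}(z_1)\cdots\sigma(z_{t-1})\,z_t . \]
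The following alternative replaces the finite forky sets of \cite{K}.

\begin{lem}\label{lem:fork}
There are $m,t_0$ such that the prefixes of length $m$ of a fork determine
$z_1,\dots,z_{t_0}$ and place the fork in one of two cases.
\begin{itemize}
\item[(i)] These prefixes determine, for all $t$, the word $z_t$ and the first
$D$ letters of each $X^{(t)}_i$. These data are eventually periodic in $t$.
\item[(ii)] Each word $\lcp\sigma^t(X^{(t_0)})$ is a prefix of $e^t$, for some $e$
in a fixed finite set of words of bounded letters.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that some $z_k$ has no growing letter. Then
$X^{(k)}_i=p_ic_i\cdots$ and $\sigma(c_i)=e_ic_i\cdots$, where $c_i$ is growing and
$p_i,e_i$ consist of bounded letters. So $\sigma^t(X_i^{(k)})$ begins with
$p_ie_i^tc_i$. If these $r$ words were equal, then the $c_i$, the $e_i$ and the
$p_i$ would be equal, which is impossible in a fork. Hence
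$\lcp\sigma^t(X^{(k)})$ has no growing letter, and neither has any later word
$z_{k+t}$. This common prefix is empty if all $p_i$ are nonempty, and is a prefix
of $e_i^t$ if $p_i$ is empty. Thus (ii) holds whenever $t_0\ge k$.

Define the \emph{state} of $X$ by keeping the first $2D^2$ letters of each $X_i$,
but stopping after the first $2D$ consecutive bounded letters if they come
earlier. The state determines $z_1$. A prefix without such a stretch has at least
$D$ growing letters. Its image has length at least $2D^2+D$ and determines the
same component of the next state. A prefix $yb$, where $b$ is the stretch, also
determines that component, unless $|z_1|>|\sigma(y)|$. In that event $X_i^{(1)}$
begins with $D$ bounded letters, so $z_2$ has no growing letter.

There are finitely many states. Either this event never occurs, and (i) holds, or
it occurs after boundedly many steps, and (ii) holds. Take $m=2D^2+(t_0+1)D$.
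\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By $(*)$ and Lemmas~\ref{lem:long} and~\ref{lem:per}, it remains to find the
centres of $\psi\sigma^t(\Gamma)$ which are surrounded by the letters $a_i,b_i$,
where $\Gamma$ ranges over the configurations with centre $c$ of bounded length.
Let $X$ be the fork to the right of $c$. Fix $c$ and the $m$ letters on each side
of it in all $r$ words. There are finitely many choices.

Put $R_t=\lcp\sigma^t(X)$ in case (i), and
$R_t=\sigma^{t-t_0}(\lcp\sigma^{t_0}(X))$ in case (ii). By
Lemmas~\ref{lem:fork} and~\ref{lem:delay}(a),
\[ \lcp\psi\sigma^t(X)=\psi(R_t)\,v^jy , \]
where $v=\psi(e)$ and $y$ range over finite sets, and $j=0$ in case (i). For
large $t$ in a residue class modulo a suitable $q$, we have
$R_{t+q}=\sigma^q(R_t)s$ with $s$ fixed. The left side is symmetric. So for
$t=t_1+nq$ the centre of $\psi\sigma^t(\Gamma)$ is $x\,u^if^n(c')\,v^jy$, with $f$
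as in \eqref{eq:f}. Small values of $t$ give only short words.

We must show that, for given $x,u,v,y$, the triples $(i,n,j)$ which occur with
the prescribed surrounding letters form a semilinear set. In case (i), $y$ and
the letters following it are eventually periodic in $t$. In case (ii), $v^jy$ and
the letters following it are read from the prefixes of the words of
$\sigma^{t-t_0}(X^{(t_0)})$ up to their $D$-th growing letter. These depend only on
$t$ and on the words of $X$ up to their $(m+D)$-th growing letter.

So each word of $\Gamma$ matters only through a factor with boundedly many
growing letters. By Lemma~\ref{lem:few}(b), such a factor is specified by a linear
sequence, an index and two positions. By Lemma~\ref{lem:few}(a), the letter at a
given place of one of the above prefixes is Presburger definable in terms of
these numbers and $t$. Hence the set of triples is Presburger definable, by an
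explicit formula. Finally we discard the words containing $\#$ and erase $\#$
from the data of the families.

If $G$ is non-pushy, $i$ and $j$ are bounded in these families, and we split the
range of $n$ into arithmetic progressions. A system of finite critical exponent
is non-pushy \cite{K}, and its language contains no infinite set $xu^*y$.
\end{proof}

\section{Morphic words}\label{sec:B}

We prove Theorem~\ref{thm:B}. Two occurrences of a factor may now come from
unrelated letters, growing at different rates, so they cannot be desubstituted
together. Instead we look for positions which are described by HD0L sequences in
both occurrences.

\subsection{Pieces and matches}

In this section $x_n$ stands for $\psi\vp^n(x)$, and $\Lan(x)$ for the language
of this sequence. The pair $(\vp,\psi)$ is a \emph{normal system} if both
morphisms are non-erasing and, for each letter $a$,
\begin{itemize}
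\item $\vp(a)$ and $\vp^2(a)$ contain the same letters;
\item if $a$ occurs exactly once in $\vp(a)$, it occurs exactly once in
$\vp^2(a)$.
\end{itemize}
Up to finitely many terms, every HD0L sequence is an interleaving of sequences
$x_n$ of one normal system. Indeed, replace $\vp$ by a power with idempotent
Boolean incidence matrix, replace $\psi$ by $\psi\vp$, delete the letters which
$\psi$ now erases, and square $\vp$. Powers of $\vp$ are again normal. In a normal
system the number of letters from a given set in $\vp^n(x)$ is eventually zero or
$\asymp n^d\lambda^n$, with $\lambda\ge1$.

A letter is \emph{below} $x$ if it occurs in $x$ or $\vp(x)$. A letter $b$ of
$\vp^{n-k}(x)$ gives an occurrence of $b_k$ in $x_n$, called a \emph{block} of
\emph{level} $k$ and \emph{depth} $n-k$. A letter $a$ is \emph{transient},
\emph{simple} or \emph{branching} if it occurs in $\vp(a)$ never, once, or at
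least twice. If $a$ is simple and $\vp(a)=xay$, then
\[ a_n=(x_{n-1}\cdots x_1x_0)\,a_0\,(y_0y_1\cdots y_{n-1}). \]
The brackets are the \emph{descending} and \emph{ascending rays} of $a$, and the
$x_k$, $y_k$ are their \emph{steps}. A ray is \emph{periodic} if its infinite
version is eventually periodic. Otherwise the lengths of its steps tend to
infinity. A branching letter $c$ is \emph{periodic} if $\Lan(c)$ lies in the
language of a periodic word, and \emph{aperiodic} otherwise. A \emph{piece} is a
block or a ray of a letter $a$. Its \emph{rank} is the number of letters below
$a$.

Superpose two words, the two \emph{sides}, with any offset. A \emph{match} is a
maximal interval on which both are defined and agree, or the word read there. If
the sides are cut into boundedly many factors, a match is a product of boundedly
many matches between these factors.

A set of words is \emph{tame} if its elements are products of boundedly many
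terms of one HD0L sequence. Finite unions and products of tame sets are tame. A
bispecial factor has two occurrences which extend differently both to the left
and to the right, where the end of a word counts as an extension. So it is a
match, and Theorem~\ref{thm:B} follows from the next statement.

\begin{pro}\label{pro:tame}
The matches between the pieces of a normal system form a tame set.
\end{pro}

There are only countably many HD0L sequences. So a set which is not tame contains
a sequence with no tame subsequence. We may therefore work with a sequence of
matches and pass to subsequences freely.

A \emph{split} of $x$ is a factorization $x_n=U_nV_n$, valid for all $n$, in
which $(U_n)$ and $(V_n)$ are HD0L sequences. It \emph{selects} one position in
each $x_n$. A split of a block at a fixed depth and place gives a split of $x$.

The \emph{age} of an occurrence of a word in $x_k$ is the least level of a block
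containing it, or $k+1$ if there is none.

\begin{lem}\label{lem:ret}
Fix $x$, and consider the return words to a fixed word $y$.
\begin{itemize}
\item[(a)] For each $E$, finitely many splits of $x$ select the starts of all
return words of age at least $k-E$ in $x_k$, for all $k$.
\item[(b)] There is $M$ with the following property. If $x_k$ contains a return
word of age $h$ and length $\ell>M$, then for each $k'\ge h$ one of
$x_{k'},\dots,x_{k'+M}$ contains a return word longer than $\ell$.
\end{itemize}
\end{lem}
\begin{proof}
A return word of age $h\ge1$ straddles the middle of $w_{h-1}w'_{h-1}$, where
$ww'$ is $x$ or the $\vp$-image of a letter below $x$. Boundedly many return words
do so. By Lemma~\ref{lem:rat}, the $i$-th of them (empty if there is none) and the
words before and after it are HD0L sequences in $h$. This gives (a). By (F1) there
is $q$ such that, if $\ell$ is large, $(ww')_{h-1+tq}$ contains a longer return
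word for each $t\ge1$. This word occurs in $x_{h+tq+\epsilon}$ for a fixed
$\epsilon\in\{-1,0,1\}$, which gives (b).
\end{proof}

\subsection{Chains}

Fix an enumeration of all splits.

\begin{dfn}
An \emph{$M$-chain} of length $N$ consists of positions $\pi_1<\dots<\pi_N$ in a
match and, on each side, of blocks $B_1\supset\dots\supset B_{N+1}$ such that
\begin{itemize}
\item $B_{j+1}$ has depth between $1$ and $M$ in $B_j$;
\item the part of $B_j$ to the left of $B_{j+1}$ is $x_k$, where $k$ is the level
of $B_{j+1}$ and $x$ contains a growing letter;
\item $\pi_j$ is selected in this part by a split of $x$ which is among the first
$M$ splits.
\end{itemize}
If a side is a ray, we use the blocks of the simple letter it belongs to.
\end{dfn}

A long chain forces the two sides to agree along a periodic descent. The proof
adapts the density argument used for the dynamical Mordell--Lang problem in
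Noetherian spaces \cite{BGT}.

\begin{lem}\label{lem:cycle}
For each $M$ there is $N$ with the following property. Take a sequence of matches
with $M$-chains of length $N$ whose levels tend to infinity. Along a subsequence,
there are $j<j'$ such that
\begin{itemize}
\item on each side, $B_j$ and $B_{j'}$ are blocks of one letter $b$, and $B_{j'}$
corresponds to the displayed $b$ in a fixed factorization $\vp^q(b)=xby$;
\item when this descent is repeated down to a fixed level, the resulting blocks
of the two sides contain a common position $o$, and the sides agree from $\pi_j$
to $o$.
\end{itemize}
The data $b,q,x,y$ and the fixed level depend on the side.
\end{lem}
\begin{proof}
The \emph{type} of $j$ records, for both sides, the letter of $B_j$, the place of
$B_{j+1}$ in it, and the split. There are finitely many types. Let $k_j,l_j$ be
the levels of $B_j$ on the two sides.

Let $j<j'$ have the same type, and put $q=k_j-k_{j'}$ and $q'=l_j-l_{j'}$. On the
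first side the split selects a position in $b_{n+q}$ and a position in its
displayed block $b_n$. Let $T_n$ be the word between them. It is the product of
the second factor of the split, some blocks, and the first factor of the split.
So $(T_n)$ is an HD0L sequence, determined by the types from $j$ to $j'$. Define
$(T'_n)$ on the second side. Both $T_{k_{j'}}$ and $T'_{l_{j'}}$ are the word
between $\pi_j$ and $\pi_{j'}$. We claim that every long enough chain has such a
pair with
\begin{equation}\label{eq:perm}
 T_{k_{j'}+tq}=T'_{l_{j'}+tq'}\qquad\text{for all }t\ge0 .
\end{equation}

The blocks and the finitely many splits involved can be generated by one pair of
morphisms $(\Phi,\Psi)$. Then $T_n=\Psi\Phi^n(u)$ and $T'_n=\Psi\Phi^n(u')$ for some
words $u,u'$. Call a set of pairs of morphisms $(\alpha,\beta)$ \emph{closed} if it
is defined by equations $\alpha(w)=\beta(w')$. By (F4), closed sets satisfy the
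descending chain condition. Put $\omega_j=(\Psi\Phi^{k_j},\Psi\Phi^{l_j})$.

Suppose that the claim fails for a sequence of chains whose lengths tend to
infinity. Let ``almost all'' refer to a non-principal ultrafilter on this
sequence. Each $j$ has the same type in almost all chains. Choose a type whose set
$J$ of indices has positive upper density. Let $J(Y)$ be the set of $j\in J$ with
$\omega_j\in Y$ in almost all chains. Take a minimal closed set $Y$ for which
$J(Y)$ has positive upper density.

There is a set of $j'\in J(Y)$, of positive upper density, for which the preceding
element $j$ of $J(Y)$ is at the same distance and the types from $j$ to $j'$ are
the same. These pairs have the same $q,q',u,u'$. Put
$\tau(\alpha,\beta)=(\alpha\Phi^q,\beta\Phi^{q'})$, so that
$\omega_j=\tau(\omega_{j'})$. All these $j'$ lie in $J(Y')$ for the closed set
\[ Y'=Y\cap\tau^{-1}(Y)\cap\{\alpha(u)=\beta(u')\}. \]
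By minimality $Y'=Y$. Hence every $\tau^t(\omega_{j'})$ satisfies
$\alpha(u)=\beta(u')$. This is \eqref{eq:perm} for almost all chains, a
contradiction. The claim is proved.

Now pass to a subsequence on which $j,j'$, the types, $k_{j'}\bmod q$ and
$l_{j'}\bmod q'$ are constant, and the levels increase. Let the levels of $B_{j'}$
be $k,l$ in the first match, and $k+t_1q$, $l+t_2q'$ in a later one. By
\eqref{eq:perm} for both matches, $T_{k+(t+t_1)q}=T_{k+(t+t_2)q}$ for all $t\geq 0$.
The lengths of these words are unbounded, because $T_{n+q}T_n$ contains a block
of a growing letter of level at least $n$. So $t_1=t_2$. Hence from $\pi_j$ on
both sides read $T_{k+t_1q}\cdots T_{k+q}T_k$. Let $o$ be the end of this word.
\end{proof}

\subsection{Aperiodic branching letters}

\begin{lem}\label{lem:br}
Let $c$ be an aperiodic branching letter and $\Lambda=\Lan(c)$.
\begin{itemize}
\item[(a)] Suppose that each word of $\Lambda$ occurs in a product of boundedly
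many pieces of certain letters of a normal system. Then
$\Lambda\subseteq\Lan(a)$ for one of these letters $a$, and
$\Lambda\subseteq\Lan(b)$ for a branching letter $b$ below $a$.
\item[(b)] The least period of $c_k$ is $\asymp|c_k|$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The word $c_{n+m}$ contains $2^m$ disjoint copies of $c_n$, which gives the
first assertion. Take $b$ below $a$, of least rank, with
$\Lambda\subseteq\Lan(b)$. By the first assertion $b$ is not transient. If it were
simple, all words of $\Lambda$ would occur infinitely often in one of its infinite
rays. This ray would not be periodic. So each word of $\Lambda$ would lie in two
consecutive steps, contrary to the choice of $b$.

(b) Let $r$ range over the words such that $rc$ is a return word to the letter $c$
in some $\vp^n(c)$. By (F4), the equations $rr'=r'r$ follow from those whose words
$rc$, $r'c$ occur in $\vp^N(c)$, for some $N$. Suppose that $c_k$ has least period
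$p\le|c_{k-N}|$. Then occurrences of $c_{k-N}$ in $c_k$ are at distances divisible
by $p$, so the words $r_{k-N}$ satisfy these finitely many equations. Hence all
the words $r_{k-N}$ commute, and they are powers of one word. Every word of
$\Lambda$ occurs in a product of them, so $c$ is periodic, a contradiction. Thus
$p>|c_{k-N}|\asymp|c_k|$.
\end{proof}

Let $\nu$ be the number of distinct languages of aperiodic branching letters of
the system. In the rest of this subsection $\nu>0$, and $\Lambda$ is one of these
languages, maximal under inclusion. A letter $a$ is \emph{high} if
$\Lambda\subseteq\Lan(a)$, and \emph{low} otherwise. A word is high if it contains
a high letter. By Lemma~\ref{lem:br}(a), the high letters form a stable set, and
each of them has a high branching letter below it. In particular, $\vp^2(a)$ has at
least two high letters if $a$ is high. A high branching letter has language
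$\Lambda$. A high letter is \emph{minimal} if it lies below every high letter that
lies below it. Minimal letters are branching.

A \emph{mark} is a high block of level $0$. The marks cut a block into the
$\psi$-images of gaps, which we also call gaps. Apply Lemma~\ref{lem:gap} to a
power of $\vp$. It shows that each gap is a product of boundedly many pieces of
the \emph{low system}, which consists of the low letters and of new simple letters
$r\mapsto\vp(p_b)\,r\,\vp(s_a)$. The low system is normal and has smaller $\nu$. By
Lemma~\ref{lem:br}(a), some word $z\in\Lambda$ occurs in no gap.

The \emph{weight} $\|w\|$ of a word $w$ is the number of occurrences of $z$ in it.
Each occurrence of $z$ meets a mark, and each high block of large level contains
$z$. So, up to additive constants, the weight of an interval is comparable with
its number of marks. For a high word $x$ we get $\|x_n\|\asymp n^d\lambda^n$ with
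$\lambda>1$.

\begin{lem}\label{lem:hom}
If $c$ is a high branching letter, then $\|a_n\|\asymp\|c_n\|$ for every high
letter $a$ below $c$.
\end{lem}
\begin{proof}
This is clear if $c$ is minimal. In general, let $b$ be a minimal letter below
$c$. Call a letter $a$ below $c$ \emph{fast} if $\|a_n\|\asymp\|c_n\|$. The fast
letters form a stable subset of the letters below $c$, and the others satisfy
$\|a_n\|=o(\|c_n\|)$.

Suppose that some high letter below $c$ is not fast. It occurs between two
letters $c$ in $\vp^3(c)$, hence in a gap between two fast letters. Replace $\vp$
by a large power, and let $S_n$ be the $\psi$-image of the $n$-th successor of this
gap. By Lemma~\ref{lem:gap}, for large $n$,
\[ \|S_n\|=o(\|c_n\|),\qquad \|S_{n+1}\|\ge2\|S_n\|>0 . \]
For $n\ge m$, the word $S_n$ is preceded by a word $X$ and followed by a word $Y$
which depend only on $m$ and have weight $\asymp\|c_m\|$. They come from the images
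of the two bounding letters, cut at their last and first fast letter
respectively.

Fix $N$ and let $m$ be large. The $N$ words $XS_nY$ with $m\le n<m+N$ belong to
$\Lambda=\Lan(b)$ and have weight $\asymp\|c_m\|$, with constants independent of
$N$. As the lemma holds for $b$, there are levels $k'\le k$, with $k-k'$ bounded,
such that
\begin{itemize}
\item $X$ and $Y$ each contain five disjoint copies of $b_{k'}$, which we fix;
\item an occurrence of $XS_nY$ in a block of $b$ meets at most two high blocks of
level $k$.
\end{itemize}
Each copy contains $z$, so it meets one of these high blocks. At most four copies
contain an end of one of them. So some copy in $X$ and some copy in $Y$ lie inside
these blocks. By Lemma~\ref{lem:br}(b), there are boundedly many possible places
for them. The stretch between the two blocks has weight zero. Therefore the weight
between the two copies, and hence $\|S_n\|$, lies within $O(1)$ of one of boundedly
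many values. For large $N$ this contradicts the growth of $\|S_n\|$.
\end{proof}

The second part of the next proof uses Durand's method of derived sequences
\cite{Dur}. A related statement on infinite words is due to Holton and Zamboni
\cite{HZ}.

\begin{lem}\label{lem:common}
Let $c,d$ be minimal letters and $\varepsilon>0$. There is a finite set of splits
with the following property. If $d_l$ occurs in $c_k$, with $k$ large and
$\|d_l\|\ge\varepsilon\|c_k\|$, then some position of this occurrence is selected
both by a split of $c$ and by a split of $d$ from the set.
\end{lem}
\begin{proof}
Suppose first that some $y\in\Lambda$ has arbitrarily long return words in
$\Lambda$. The occurrence of $d_l$ contains a block $c_{k-E}$, with $E$ bounded. Take
a longest return word to $y$ in $d_l$. By Lemma~\ref{lem:ret}(b), its ages in $d_l$
and in $c_k$ are $l-O(1)$ and $k-O(1)$. Otherwise $d_l$ or $c_{k-E}$ would contain
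a longer one. Now apply Lemma~\ref{lem:ret}(a).

In the remaining case $\Lambda$ is uniformly recurrent. Then weight is comparable
with length, and the low letters below $c$ and $d$ are bounded. There is also $h$
such that any $h$ consecutive letters of $\vp^n(c)$ or $\vp^n(d)$ include a high
one. A word of $\Lambda$ of length $n$ lies in the image of a factor of bounded
length, at a level whose high blocks have length $\asymp n$. So it occurs in every
high block a bounded number of levels higher. Thus $\Lambda$ is linearly recurrent,
and (F5) applies.

Choose words $P_m\in\Lambda$ of length $2^m$, each a prefix of the next, and number
the return words to each of them. In a bi-infinite word with factors in $\Lambda$,
a \emph{point for $P_m$} is the start of an occurrence of $P_m$. Its \emph{label} is
the number of the return word starting there.

Let $\xi$ be any bi-infinite word whose factors occur in the words $\vp^n(c)$. Let
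$k(m)$ be the least level at which all high blocks below $c$ are longer than all
return words to $P_m$. In $\psi\vp^{k(m)}(\xi)$, the labels of the points for $P_m$ in
the block of $\xi[0]$ form a word $\kappa_m(\xi[0..h])$. It depends only on the
window $\xi[0..h]$, has bounded length, and is nonempty if $\xi[0]$ is high. Define
$l(m)$ and $\kappa'_m$ in the same way for $d$. There are finitely many
possibilities for these maps. So we can choose $m<m'$ with
\[ \kappa_m=\kappa_{m'},\quad\kappa'_m=\kappa'_{m'},\quad q=k(m')-k(m)>0,\quad
q'=l(m')-l(m)>0 . \]

The labelled points for $P_{m'}$ are obtained from those for $P_m$ by a rule
$\Delta$. It discards or relabels each point according to boundedly many labels
starting at that point. The rule depends only on $\Lambda$, $P_m$ and $P_{m'}$. By
the choice of $m,m'$, it turns the label sequence attached by $\kappa_m$ to
$\vp^q(\xi)$ into the one attached to $\xi$, block by block. So it can be iterated.
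Give the points for $P_m$ \emph{order} $0$, and obtain order $t+1$ from order $t$ by
$\Delta$.

By induction, in $\psi\vp^{k(m)+tq}(\xi)$ the points of order $t$ in the block of
$\xi[0]$ have the labels $\kappa_m(\xi[0..h])$. For $t\geq1$, the $i$-th of them is the
$i'$-th point of order $t-1$ in a certain block of depth $q$. Here $i'$, the place
of that block and its window depend only on $i$ and $\xi[0..h]$. So the parts of the
blocks before and after these points are HD0L sequences in $t$. The points are
therefore selected by finitely many splits. The same holds for $d$, with the same
points.

Let $\rho_t$ be the largest distance between consecutive points of order $t$. A high
block of level $k(m)+tq$ below $c$, or of level $l(m)+tq'$ below $d$, contains at
least one and at most boundedly many such points. So it has length
$\asymp\rho_t$. Whether a position is a point of order $t$ depends only on the next
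$O(\rho_0+\dots+\rho_t)=O(\rho_t)$ letters. Choose $t$ such that $\rho_t/|d_l|$ lies
between two small positive constants. A point of order $t$ in the first half of
$d_l$ is then also such a point in $c_k$. On both sides it is selected in a block of
bounded depth.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:tame}}

We use induction on $\nu$ and, for a given system, on the sum of the ranks of the
two pieces. Let $v$ run through a sequence of matches between pieces of two fixed
kinds. All constants are independent of $v$.

\medskip\noindent\emph{Step 1: reductions.}
A block of a transient letter is cut into blocks of smaller rank. A block of a
simple letter is cut into two rays and a bounded word. If a side is a periodic ray
or a block of a periodic branching letter, the words $v$ are tame. If $v$ meets
boundedly many steps of a ray, the induction on ranks applies. So we may assume
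that each side is a block of an aperiodic branching letter, or a non-periodic ray
of which $v$ covers a number of steps tending to infinity.

\emph{Let $\nu>0$.} If $\|v\|$ is bounded, cut both sides at the marks and apply the
induction hypothesis to the low system. So assume that $R=\|v\|\to\infty$. Then the
branching letters of the sides and the steps of the rays are high.

\emph{Let $\nu=0$.} Both sides are rays. Take a growing letter of least rank below
the steps of the first ray. It is periodic branching, or simple with periodic
rays. So for some nonempty word $u$, each power of $u$ occurs in all steps of large
index. As the ray is not periodic, it contains infinitely often a word $y$ of
length $|u|+1$ whose first and last letters differ. Thus the matches contain
unboundedly many occurrences of $y$ and unboundedly long return words to $y$.

By Lemma~\ref{lem:rat}, in both rays every return word to $y$ lies within a bounded
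number of consecutive steps. We apply Lemma~\ref{lem:ret} to the word which
generates such a window of steps, and measure ages in that window. We obtain
$M_0$ such that, in either ray,
\begin{itemize}
\item[$(\dagger)$] if a long return word has age $h$, then any $M_0$ consecutive
steps of index at least $h$ contain a longer one.
\end{itemize}

\emph{Opposite rays.} Suppose that one side is an ascending ray and the other a
descending ray. Take the position which halves the weight of $v$ if $\nu>0$, and a
longest return word in $v$ if $\nu=0$. In both rays it lies within boundedly many
steps of the end of $v$ with the largest index. This follows from the exponential
growth of the weights, or from $(\dagger)$. So $v$ is covered by boundedly many steps
of the two rays, and the induction on ranks applies.

By mirror symmetry we may now assume that no side is an ascending ray. Let $e$ be
the right end of $v$. We construct $M$-chains of any given length, with one $M$, in
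all late enough matches.

\medskip\noindent\emph{Step 2: chains when $\nu=0$.}
Call a return word in $v$ a \emph{record} if it is longer than all those starting to
its right in $v$. Number the records from the left, and consider any fixed number
of the first ones. By $(\dagger)$, the following holds in both rays.
\begin{itemize}
\item The first record is within boundedly many steps of the left end of $v$, and
each further record is within boundedly many steps of the previous one.
Otherwise a longer return word would lie in between.
\item The age of a record differs boundedly from the index of its step. Otherwise
a longer return word would follow it in $v$.
\end{itemize}
By Lemma~\ref{lem:ret}(a), these records start at positions selected by finitely many
splits. In particular, boundedly many of them start in one step. Taking every
$E$-th record, for a large fixed $E$, gives the chains.

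\medskip\noindent\emph{Step 3: chains when $\nu>0$.}
We measure distances by weight. Let $I_t$ be the part of $v$ at distance between
$2^{-t}R$ and $2^{1-t}R$ from $e$. Here $t$ is fixed while $R\to\infty$, and the
constants do not depend on $t$.

In a ray, $I_t$ meets boundedly many steps, each of weight $\asymp2^{-t}R$. Within a
step, the number of blocks of depth $E$ with no branching ancestor is polynomial in
$E$, and each carries an exponentially small share of the weight. So all but an
arbitrarily small share lies in branching blocks of bounded depth. By
Lemma~\ref{lem:hom}, on either side every subinterval of $I_t$ of weight
$\asymp2^{-t}R$ therefore contains a block of a minimal letter of weight
$\asymp2^{-t}R$. In a ray, this block has bounded depth in its step. Apply this on the
first side, and then on the second side inside the block just found.
Lemma~\ref{lem:common} gives a position of $I_t$ which is selected on both sides by
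splits from a finite set.

We also need nested blocks starting at distance $\asymp2^{-t}R$ from $e$. In a ray,
the blocks of its simple letter will do. On a branching side, let $e'$ be the last
mark starting before $e$. Call $t$ \emph{rich} if some block of weight between
$2^{-t}R$ and $2^{1-t}R$ contains $e'$ and has a high sibling on its left. By
Lemma~\ref{lem:hom}, its parent has weight $\asymp2^{-t}R$ and starts at distance
$\asymp2^{-t}R$ from $e$.

Along a diagonal subsequence, the richness of each $t$ is eventually independent of
$v$. There are then $M_1$ and arbitrarily long intervals $[t_0,t_1]$, with $t_0$ large,
on which each branching side satisfies one of two conditions: any $M_1$
consecutive numbers include a rich one, or no number is rich. To see this, treat
the sides in turn, passing to long intervals without rich numbers whenever they
exist.

Under the second condition, the blocks containing $e'$ at these scales all have the
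same first mark. Replace $e'$ by the preceding mark, which is the last mark of its
own blocks at these scales. Since $\vp^2(a)$ has two high letters for every high $a$,
the rich numbers now have bounded gaps. In both cases
\begin{equation}\label{eq:close}
 \text{the distance from $e'$ to $e$ is }O(2^{-t_1}R).
\end{equation}
Take values of $t$ in the first half of $[t_0,t_1]$, in an arithmetic progression with
a large fixed difference. Use them alternately for the blocks $B_j$ and the
positions $\pi_j$. This gives $M$-chains of any length, with $M$ independent of the
interval. On a branching side all $B_j$ contain $e'$.

\medskip\noindent\emph{Step 4: conclusion.}
Apply Lemma~\ref{lem:cycle}. If a side is a descending ray, then $o$ is at a bounded
number of letters from its right end. So $v$ is the product of a match with one
step, a word $x_k\cdots x_{k_0}$ with $k_0$ fixed, and a bounded word. By the
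induction on ranks, these words are tame.

Suppose that both sides are branching. We claim that the interval $[o,e]$ has
bounded weight. Assume that its weight tends to infinity. Consider one side, with
$\vp^q(b)=xby$ as in Lemma~\ref{lem:cycle}.
\begin{itemize}
\item Let $y$ be high. The part of $B_j$ to the right of $o$ is a fixed word followed
by $y_{k_0}y_{k_0+q}\cdots$, so it is a prefix of a fixed infinite word. Its last
factor lies to the right of $B_{j'}$, hence of $e'$, and has weight
$\asymp\|B_{j'}\|$. By \eqref{eq:close}, it extends beyond $e$ if $[t_0,t_1]$ was long
enough.
\item Let $y$ be low. The block of fixed level around $o$ contains the last mark of
$B_j$. After one gap comes the first mark of the next high block of the same level
as $B_j$. The iterates of the map $F$ are eventually periodic. So from this mark on
we read a prefix of one of finitely many infinite words, and by
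Lemma~\ref{lem:hom} this prefix has weight $\asymp\|B_j\|$. By \eqref{eq:close}, it
extends beyond $e$.
\end{itemize}
All these infinite words contain $z$ infinitely often. So, along a subsequence, the
two sides read two fixed infinite words from a common position at bounded weight
from $o$. Their first difference is at $e$. It occurs at a fixed place in these words,
a contradiction. This proves the claim.

On the first side, cut $v$ at the start of the last mark before $o$. The part to the
right has bounded weight, so it is tame by the induction on $\nu$. The part of $B_j$
from its first mark to the cut is a term of a fixed HD0L sequence, by the periodic
descent and Lemma~\ref{lem:rat}.

The mirror argument gives a block $B'$ with the same properties at the left end of
$v$. Both $B'$ and $B_j$ have weight $\asymp R$, now that the scales are fixed, and they
are disjoint because $t_0$ is large. By Lemma~\ref{lem:hom}, the marks between them are
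covered by boundedly many disjoint high blocks. So the rest of $v$ is a bounded
product of gaps and of blocks trimmed to their first and last marks. These are tame
by Lemmas~\ref{lem:gap} and~\ref{lem:rat}. This proves Proposition~\ref{pro:tame} and
Theorem~\ref{thm:B}. \qed

\section{Limits of the description}\label{sec:lim}

We use one observation. For an HD0L sequence $(U_k)$ and large $N$, only boundedly
many indices $k$ give a cube-free word $U_k$ with $N\le|U_k|\le2N$. It suffices to
check this for a sequence $x_k$ of a normal system. If a branching letter lies below
$x$, the lengths grow exponentially. Otherwise the lengths are bounded, or a growing
letter of least rank below $x$ is simple with periodic rays. In the last case all
late terms contain cubes.

\begin{pro}
The bispecial factors of the circular system of Example~\ref{ex:2} are not all
products of two terms from finitely many HD0L sequences.
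\end{pro}
\begin{proof}
Let $\eta$ erase all letters except $b$ and $d$. Then $\eta(B_n)$ is the prefix of length
$2^n$ of the Thue--Morse word, which is cube-free. If $0^iB_n0^j$ is a product of two
terms, one of them has a cube-free $\eta$-image of length between $2^{n-1}$ and $2^n$.
By the observation, there are boundedly many such terms. Such a term determines $i$
if it comes first, and $j$ if it comes second. This accounts for $O(n)$ pairs $(i,j)$,
whereas $\asymp n^2$ pairs give bispecial factors.
\end{proof}

So the three parameters of Theorem~\ref{thm:A} are necessary, and $K=2$ is not enough in
Theorem~\ref{thm:B}. The next example shows that Theorem~\ref{thm:A} fails for morphic
words.

\begin{exa}\label{ex:3}
Let $\mu$ be the Thue--Morse morphism on $\{0,1\}$ and let $\tau_n=\mu^{2n}(0)$. Each
$\tau_n$ is a prefix and a suffix of $\tau_{n+1}$. The word
\[ \prod_{n\ge0}3\,\tau_n\,2\,\tau_{2n}\,3\,\tau_{2n}\,2\,\tau_n \]
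is morphic: use two copies of $\{0,1\}$, acted on by $\mu^2$ and $\mu^4$, and identify
them by a coding. If $n<2m$ and $m<2n$, then $\tau_n2\tau_m$ is bispecial. This gives
$\asymp\log^2N$ cube-free bispecial factors of length at most $N$. By the observation,
finitely many sets $\{xu^iT_nv^jy:i,n,j\in\N\}$, with $(T_n)$ an HD0L sequence, contain
only $O(\log N)$ cube-free words of length at most $N$.
\end{exa}

\section{Conclusion}

The proof of Theorem~\ref{thm:A} gives the following algorithm for an arbitrary D0L
system.
\begin{enumerate}
\item Simplify the morphism to an elementary one, and compute the constants of
Lemmas~\ref{lem:delay} and~\ref{lem:long}.
\item List the runs, and obtain the nearly periodic bispecial factors by
Lemma~\ref{lem:per}.
\item For each short centre, follow the two forks as in Lemma~\ref{lem:fork}, and write
down the Presburger formula for the parameters.
\end{enumerate}
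For morphic words two questions remain open here. We do not know whether $K=3$ always
suffices in Theorem~\ref{thm:B}, since our $K$ depends on the system. Our proof also
does not compute the sequence $(T_n)$.

\end{document}
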